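\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\subheading}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbf{E}}

\title{Worst-Case Storage Reallocation in a Full Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocator that may move objects can put every cell of its memory to
use. The price is the \defn{overhead} of a request, the volume moved
divided by the size of the object inserted or deleted. In a memory of $M$
cells, polylogarithmic overhead is known to be achievable in expectation.
The best overhead that can be guaranteed for \emph{every} request was known
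only to lie between $\Omega(M^{1/14})$ and $O(M)$.

This paper shows that it is $M^{1/3}$, up to polylogarithmic factors. The
upper bound is deterministic. The lower bound holds for all allocators,
including randomized ones that may fail with small probability. We also
determine the whole tradeoff between latency and throughput: worst-case
overhead $K$ and expected overhead $A\le K$ can be achieved together if
and only if $AK^2\ge M$, again up to polylogarithmic factors.

The polynomial cost comes from a shortage of free space. With spare room
for polylogarithmically many copies of the largest object, polylogarithmic
overhead can be guaranteed deterministically for every request.
\end{abstract}

\section{Introduction}

A storage system that allocates and frees objects of different sizes ends
up with its free space scattered among the objects that remain. If objects
never move, some of this space cannot be reused. Any allocator can then be
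forced to use a logarithmic factor more space than the data
requires~\cite{Robson,LNO,BCFKKW}.

\subheading{Storage reallocation}
Bender, Farach-Colton, Fekete, Fineman, and Gilbert~\cite{BFFFG} studied
allocators that escape this bound by moving objects. Subsequent work has
concentrated on a memory of fixed size, in which moving an object costs its
size. If an $\epsilon$ fraction of the memory is always free, a folklore
algorithm serves a size-$w$ request by moving $O(w/\epsilon)$ volume. That
is, its overhead is $O(1/\epsilon)$.

Much less movement suffices on average. Kuszmaul~\cite{Kuszmaul} obtained
expected overhead $O(\log(1/\epsilon))$ for very small objects. For
arbitrary objects, Farach-Colton, Kuszmaul, Sheffield, and
Westover~\cite{FKSW} obtained roughly $\epsilon^{-1/2}$, and Jin~\cite{Jin}
obtained $\mathrm{polylog}(1/\epsilon)$. Jin's result also covers a memory
of $M$ cells that may be completely full, where the expected overhead is
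$\mathrm{polylog}(M)$.

\subheading{Worst-case storage reallocation}
An expected bound allows an occasional request to wait while most of the
memory is rearranged. Bender et al.\ argued that a database needs a bound
on each individual request as well as good throughput, and they deamortized
their reallocator for this reason. Their worst-case bound is linear in
$1/\epsilon$, like the folklore bound.

Jin~\cite{Jin} showed that long waits cannot be avoided entirely. His lower
bound on the second moment of the overhead implies that the worst-case
overhead is $\Omega(\epsilon^{-1/14})$, and $\Omega(M^{1/14})$ for a memory
that may be full. In the latter setting, we know of no published upper
bound better than the trivial $O(M)$. This paper closes that gap.

\subheading{Formalization}
The memory consists of cells $0,\dots,M-1$. A \defn{request} inserts an
object of positive integer size or deletes an active object. The
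\defn{volume} of a set of objects is the sum of their sizes. A request
sequence is \defn{legal} if the active volume never exceeds $M$. After each
request, and without seeing later ones, a \defn{reallocator} assigns
disjoint intervals of memory to the active objects.

The \defn{overhead} of a size-$w$ request is $1+v/w$, where $v$ is the
volume of the other objects whose addresses change. It lies between $1$
and $M$. This is the model of~\cite{Jin}; only movement is charged, and
computation is free. A \defn{$(K,A)$-reallocator} is one for which, on every
legal sequence fixed in advance, each request has overhead at most $K$ with
certainty and at most $A$ in expectation.

We assume that $M$ is sufficiently large and write
$L=\lceil\log_2M\rceil$. The notation $\tO$ hides a fixed power of $L$. The
power is large, and we have not tried to reduce it.

\subheading{Results}
We prove the following.
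\begin{itemize}
\item There is a deterministic reallocator with overhead $\tO(M^{1/3})$ on
every request. More generally, for $M^{1/3}\le K\le M^{1/2}$ there is an
$(\tO(K),\tO(M/K^2))$-reallocator (Theorem~\ref{thm:upper}).

\item Every $(K,A)$-reallocator has $AK^2=\Omega(M)$, and hence
$K=\Omega(M^{1/3})$. This remains true if each request may exceed overhead
$K$ with probability $1/M$ (Theorem~\ref{thm:lower}). The tradeoff above is
therefore optimal throughout its range. For example, the best worst-case
overhead compatible with polylogarithmic expected overhead is $M^{1/2}$, up
to polylogarithmic factors.

\item If an $\epsilon$ fraction of the memory is always free, the
worst-case overhead is $\Omega(\epsilon^{-1/3})$
(Corollary~\ref{cor:eps}), improving on $\Omega(\epsilon^{-1/14})$.

\item In the database setting of~\cite{BFFFG}, volume $V$ with largest
object size $\Delta$ can be kept in $V+\tO(\Delta)$ space,
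deterministically, with overhead $\tO(1)$ and two checkpoints on every
request (Corollary~\ref{cor:db}).
\end{itemize}
Our bounds are tight as a function of $M$. We do not prove a matching upper
bound as a function of $\epsilon$ when $M$ is much larger than
$1/\epsilon$. Whether $\epsilon^{-1/3}$ can be attained in that case
remains open.

\subheading{Related work}
We describe the earlier ideas on which the proofs build.

\noindent\emph{Reallocation algorithms.}
Size classes, and runs of objects sorted by size, appear
in~\cite{BFKS,BFFFG}. Farach-Colton et al.~\cite{FKSW} serve deletions from
a reserve of substitute objects arranged in geometrically shrinking levels.
Lemma~\ref{lem:bench} is a variant of that technique. Jin~\cite{Jin}
introduced the idea of grouping objects into bundles with few distinct
sizes, using a theorem of Erd\H{o}s and S\'ark\"ozy~\cite{ES}. His bundles
are recomputed in large rebuilds. Section~\ref{sec:bundle} maintains them
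with polylogarithmically many changes per request.

\noindent\emph{Lower bounds.}
Instances with two nearly equal sizes, and the analysis of the intervals in
which two allocations differ, come from~\cite{FKSW,Jin}. Jin also proves an
$\Omega(M^{1/4})$ worst-case bound for reallocators that keep all objects
in a gapless prefix. Section~\ref{sec:lower} follows his general strategy.
It adds an object that is too large to move and that holds the free space
near itself.

\noindent\emph{Other related work.}
Lemma~\ref{lem:complement} adapts the spread argument from the study of
robust sunflowers~\cite{Rossman,ALWZ}. The schedule in
Section~\ref{sec:bundle} follows the deamortized logarithmic method of
Overmars and van Leeuwen~\cite{OvL}. All proofs below are self-contained.

\section{Bundling in the Worst Case}\label{sec:bundle}

This section reduces the problem to the case of few distinct sizes. The
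$i$th \defn{size class} consists of the objects with sizes in
$[2^i,2^{i+1})$. A \defn{bundle} is a set of objects from one size class,
and its size is their volume.

\begin{theorem}\label{thm:bundle}
There is a deterministic online algorithm that partitions the active
objects of a legal sequence into bundles so that
\begin{enumerate}
\item each bundle contains $\tO(1)$ objects;
\item at any time, the bundles have $\tO(1)$ distinct sizes; and
\item each request destroys and creates $\tO(1)$ bundles, all in the size
class of the requested object.
\end{enumerate}
\end{theorem}

\subheading{Intuition}
We must pass from one partition to another a few objects at a time. If the
two are unrelated, forming a new bundle breaks many old ones, and the loose
objects soon have too many distinct sizes. We therefore look for a new
partition that is local with respect to the old one.

Group the old bundles at random, and take one object from each bundle of a
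group. This gives a random sample. We show that almost all of such a sample
forms a bundle whose size lies in a short list, and that the same list works
for all groups. The few objects left over can be treated as new insertions.

\subheading{Subset sums of a sample}
Let $\mu$ be a distribution on $\{0,\dots,M\}$, and let $1/\eta$ be a
positive integer. Samples are independent, and repeated values count as
different elements.

\begin{lemma}\label{lem:complement}
There is an integer $h\le(L/\eta)^{O(1)}$, independent of $\mu$, with the
following property. There are an integer $\sigma$ and a set
$G\subseteq\{0,\dots,M\}$ with $\mu(G)\ge1-2\eta$ such that, for each
$x\in G$, with probability at least $1/2$ some subset of $h$ samples from
$\mu$ has sum $\sigma-x$.
\end{lemma}

\begin{proof}
Let $p_m(z)$ be the probability that $m$ samples sum to $z$. Choose
$k=O(\eta^{-1}\log(M/\eta))$ with $(1+\eta)^k>kM+1$. Among pairs
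$(m,\sigma)$ with $0\le m\le k$, take one that maximizes
$(1+\eta)^mp_m(\sigma)$, and put $p=p_m(\sigma)$. Some value of $p_k$ is at
least $1/(kM+1)$, so the maximum exceeds $1$, and $m\ge1$. By maximality,
\begin{equation}\label{eq:spread}
p_{m-j}(z)\le(1+\eta)^jp\qquad\text{for all $z$ and all $0\le j\le m$.}
\end{equation}
Let $G=\{x:p_{m-1}(\sigma-x)\ge p/2\}$ and $\beta=1-\mu(G)$. Then
\[
p=\E_{x\sim\mu}\,p_{m-1}(\sigma-x)\le(1-\beta)(1+\eta)p+\beta p/2,
\]
which gives $\beta\le2\eta$.

Fix $x\in G$ and put $q=p_{m-1}(\sigma-x)$. Arrange samples in $m-1$ rows
of length $t=10k$. A \emph{selection} takes one sample from each row. Let
$Z$ count the selections with sum $\sigma-x$, so that $\E Z=t^{m-1}q$.
Disjoint selections are independent. At most
$\binom{m-1}{j}t^{2(m-1)-j}$ ordered pairs of selections share exactly
$j\ge1$ samples. By~\eqref{eq:spread}, both members of such a pair have sum
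$\sigma-x$ with probability at most $q(1+\eta)^{j+1}p\le4\cdot2^jq^2$.
Hence
\[
\frac{\E Z^2}{(\E Z)^2}\le1+4\bigl((1+2/t)^k-1\bigr)\le2 .
\]
By Cauchy--Schwarz, $\Pr[Z>0]\ge1/2$. Take $h=10k^2$.
\end{proof}

The next lemma uses these subsets to cancel the fluctuations in the sum of
a much larger sample.

\begin{lemma}\label{lem:sample}
There is an integer $g\le(L/\eta)^{O(1)}$, independent of $\mu$, with the
following property. There are a set $\Sigma$ of at most $g$ integers and a
rule that chooses, from $g$ samples of $\mu$, a subset that is empty or has
its sum in $\Sigma$. The expected number of samples not chosen is at most
$5\eta g$.
\end{lemma}

\begin{proof}
Take $h,\sigma,G$ from Lemma~\ref{lem:complement}. Let
$\{u_1,\dots,u_r\}$ be a maximal subset of $G$ whose subset sums are
distinct. Then $2^r\le rM+1\le M^3$, so $r\le\ell$, where $\ell=3L$. By
maximality, each $x\in G$ can be written as $x=\sum_i\alpha_i(x)u_i$ with
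$\alpha_i(x)\in\{-1,0,1\}$. For $x\notin G$, put $\alpha_i(x)=0$. Set
\[
D=8\ell^2h/\eta^2,\qquad n=\eta D^2/\ell,\qquad g=n+8D\ell h=(1+\eta)n .
\]
Call the first $n$ samples \emph{main} samples. From the others, give each
$i\le r$ its own $8D$ batches of $h$ samples.

Let $c_i$ be the sum of $\alpha_i$ over the main samples, and let
$b_i=\lceil\E c_i\rceil-D$. The variance of $c_i$ is at most $n$. By
Chebyshev's inequality, except with probability $\ell n/D^2=\eta$, we have
$0\le c_i-b_i\le2D$ for all $i$.

A batch for $i$ is \emph{good} if it has a subset with sum $\sigma-u_i$.
The number of good batches for $i$ has mean at least $4D$ and variance at
most $2D$. So, except with probability $\ell/(2D)\le\eta$, every $i$ has at
least $2D$ good batches.

If either event fails, choose nothing. Otherwise choose all main samples
that lie in $G$. For each $i$, also choose a subset with sum $\sigma-u_i$
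from each of $c_i-b_i$ good batches. The chosen samples sum to
\[
\sum_ic_iu_i+\sum_i(c_i-b_i)(\sigma-u_i)
=\sum_ib_iu_i+\sigma\sum_i(c_i-b_i).
\]
The first term on the right is a constant. The second takes at most
$2D\ell+1\le g$ values, which defines $\Sigma$. The expected number of
samples not chosen is at most $2\eta g$ from failures, $2\eta n$ from main
samples outside $G$, and $\eta n$ from the batches.
\end{proof}

\subheading{Plans}
From now on, fix $\eta=1/(20(L+1))$ and the corresponding $g=\tO(1)$. A
\defn{plan} for a collection of bundles divides the bundles into
\defn{groups}. Within each group, it specifies disjoint new bundles made of
the group's objects. Objects in no new bundle are \defn{leftovers}.

\begin{lemma}\label{lem:plan}
Consider bundles from one size class, with at most $g$ objects each and $N$
objects in total. There is a plan with at most $N/g^2+1$ groups, each
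containing at most $2g^2$ objects. Its new bundles have at most $g$ objects
each and at most $2g^2$ distinct sizes. It has at most $10\eta N+4g^3$
leftovers.
\end{lemma}

\begin{proof}
Greedily combine whole bundles into $s\le N/g$ \emph{bags}, each with
between $g$ and $2g$ objects, until fewer than $g$ objects remain. Pad each
bag to $2g$ entries with dummies of size $0$, and number its entries. Let
$\mu_c$ be the distribution of the size of entry $c$ in a uniformly random
bag.

Order the bags at random and form $\lfloor s/g\rfloor$ groups of $g$ bags.
Everything else forms one last group. It has fewer than $2g^2$ objects, and
we declare them leftovers.

In each of the other groups, and for each $c\le2g$, apply the rule of
Lemma~\ref{lem:sample} for $\mu_c$ to the $g$ entries numbered $c$. The real
objects chosen, if any, form a new bundle. In total these bundles have at
most $2g\cdot g$ distinct sizes. Sampling $g$ bags without replacement is
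within total variation distance $g^2/s$ of sampling them independently. If
$s\ge g$, the expected number of leftovers in these groups is therefore at
most
\[
\frac sg\cdot2g\cdot\Bigl(5\eta g+\frac{g^3}{s}\Bigr)\le10\eta N+2g^3 .
\]
Some order of the bags achieves this bound.
\end{proof}

The randomness serves only to show that a plan exists. The algorithm takes
the first suitable plan in a fixed enumeration.

\subheading{Allocating and deallocating}
Each size class is handled separately. It has \defn{stages} $0,\dots,L$,
and each stage has an \defn{inbox} and a \defn{work set} of bundles. To
\defn{recycle} an object is to put it in inbox $0$ as a singleton bundle.
The $t$th request in the class is processed as follows.
\begin{enumerate}
\item On an insertion, recycle the new object. On a deletion from an inbox,
recycle the other objects of the affected bundle. On a deletion from a work
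set, cancel the affected group and recycle all its other objects.

\item For each $j$ such that $2^j$ divides $t$, move the contents of inbox
$j$ to work set $j$, and make a plan for them. Sort the groups by decreasing
number of leftovers. Assign them cyclically, in this order, to the times
$t,\dots,t+2^j-1$.

\item For each $j$, execute the uncancelled groups of stage $j$ assigned to
time $t$. That is, remove their old bundles, put their new bundles in inbox
$\min(j+1,L)$, and recycle their leftovers.
\end{enumerate}
Every plan is finished before its stage makes the next one.

\subheading{Analysis}
Let $R=16(L+1)g^3$. We first check that recycling does not overload the
stages.

\begin{lemma}\label{lem:load}
Inbox $0$ never holds more than $R$ objects, and every plan of stage $j$
involves at most $2^jR$ objects.
\end{lemma}

\begin{proof}
We use induction on time. For $0<j<L$, a plan made by stage $j$ at time $t$
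involves only the output of the plans made by stage $j-1$ at times $t-2^j$
and $t-2^{j-1}$. So it has at most $2^jR$ objects. A plan of stage $L$ has
at most $M\le2^L$ objects. It remains to bound inbox $0$, which is emptied
at every request.

Under the cyclic assignment, each group assigned to a given time, except
the first, has no more leftovers than the average of the preceding $2^j$
groups. So at any one time, stage $j$ recycles at most
\[
2^{-j}(10\eta\,2^jR+4g^3)+2g^2\le10\eta R+6g^3
\]
objects. Step 1 recycles at most $2g^2$ objects. Between two consecutive
emptyings, inbox $0$ thus receives at most
$(L+1)(10\eta R+6g^3)+2g^2\le R$ objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Every bundle has at most $g$ objects. Between requests, stage $0$ holds at
most $R$ singletons. Every other inbox or work set holds output from at most
three plans, and so has at most $6g^2$ distinct sizes. There are at most
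$L+1$ size classes, which proves the second claim. By
Lemmas~\ref{lem:plan} and~\ref{lem:load}, each stage executes at most
$R/g^2+2$ groups per request, which proves the third.
\end{proof}

\subheading{Simple sequences}
Let $d=\tO(1)$ be the bound on the number of bundle sizes. Call a legal
sequence \defn{simple} if at most $d$ distinct sizes are active at any
time.

\begin{lemma}\label{lem:reduce}
A $(K,A)$-reallocator for simple sequences yields an
$(\tO(K),\tO(A))$-reallocator for all legal sequences. If the former is
deterministic, so is the latter.
\end{lemma}

\begin{proof}
Store each bundle contiguously and treat it as one object. For each request,
first delete the destroyed bundles and then insert the created ones. Every
intermediate collection is contained in the old or the new partition, so the
resulting sequence is simple. It does not depend on the reallocator's random
choices. A size-$w$ request becomes $\tO(1)$ requests of size at most $2gw$,
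and an object moves only if its bundle is created or moved.
\end{proof}

On simple sequences we treat objects of equal size as interchangeable
\defn{copies}. A \defn{layout} is a set of disjoint intervals, called
\defn{slots}, with one slot of length $a$ for each copy of size $a$. The
\defn{cost} of changing layouts is the total length of the slots in the new
layout that are absent from the old one. This cost obeys the triangle
inequality.

To realize a change of layout, leave in place every object whose slot
survives. The slots still to be filled are the new ones and possibly that of
the deleted object. So a size-$w$ request of cost $c$ has overhead at most
$2+c/w$.

\subsection*{Corollary: Reallocation in a Database}

In the setting of~\cite{BFFFG}, the address space is unbounded, and the
\defn{footprint} is the length of the prefix in use. For durability, cells
vacated by a move or a deletion may be overwritten only after a
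\defn{checkpoint}. Here $M$ is just an upper bound on the active volume.

\begin{corollary}\label{cor:db}
There is a deterministic reallocator for this setting that serves every
request with overhead $\tO(1)$, two checkpoints, and footprint
$V+\tO(\Delta)$. Here $V$ is the active volume and $\Delta$ is the largest
active size, both counting the requested object.
\end{corollary}

\begin{proof}
Bundle the objects as in Lemma~\ref{lem:reduce}. Store the bundles of each
size in one run, in decreasing order of size. Begin each run at the first
multiple of its size that is not before the end of the previous run. The
total padding is at most $dg\Delta$.

Inserting or deleting a bundle of size $a$ does not affect the runs of
larger sizes. The padding in front of the remaining runs totals less than
$da$, so their endpoints move by $O(da)$. By alignment, the slots in the
overlap of a run's old and new extents survive. The cost is $O(d^2a)$, and
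hence an original size-$w$ request moves $\tO(w)$ volume.

Copy the objects that must move to scratch space beyond the old and new
footprints, and take a checkpoint. Then write them, and any new object, to
their destinations, and take another.
\end{proof}

If moving a size-$x$ object costs $f(x)$ for a subadditive function $f$,
then $f(x)\le xf(1)$, so each request costs $\tO(wf(1))$. The corresponding
bound in~\cite{BFFFG} is $O((1/\epsilon)wf(1)+f(\Delta))$, with footprint
$(1+\epsilon)V+\Delta$ and $O(1/\epsilon)$ checkpoints. That reallocator
also has a cost-oblivious amortized bound, which we do not claim here.

\section{Reallocation in a Full Memory}\label{sec:upper}

This section gives a reallocator that needs no spare cells.

\begin{theorem}\label{thm:upper}
For every integer $K$ with $M^{1/3}\le K\le M^{1/2}$, there is an
$(\tO(K),\tO(M/K^2))$-reallocator. In particular, there is a deterministic
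reallocator with overhead $\tO(M^{1/3})$ on every request.
\end{theorem}

By Lemma~\ref{lem:reduce}, it suffices to handle simple sequences.

\subheading{Intuition}
We serve requests from a stock of copies kept beside the free space. The
difficulty is to replenish this stock from distant parts of the memory,
where there is no room to work.

For sizes up to $K$, arithmetic provides a way. An interval holding $b$
copies of size $a$ can instead hold $a$ copies of size $b$. The volume
exchanged is at most $K\min(a,b)$, so a request of either size can afford
it.

For sizes above $K$, such exchanges are too expensive, but each request can
move $K^2$ volume. That suffices to advance a load of volume $K^2$ by
distance $K^2$. The load crosses the memory in $M/K^2$ requests, and it
supplies $K$ requests of size about $K$. The two quantities balance at
$K=M^{1/3}$.

The two methods work at opposite ends of the memory, with the free space
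between them. Keeping all objects in a gapless prefix would not do. To see
this, insert $\lfloor M/4\rfloor$ objects of size $2$ and then one of size
$2K+1$. With overhead $K$, deletions of size $2$ cannot move the last
object, so it must be placed at address $0$. Every other object then moves
to an odd address, which forces $K=\Omega(\sqrt M)$.

\subheading{Overview and invariants}
Put $Q=K^2$. A size $a$ is \defn{small} if $a\le K$, \defn{medium} if
$K<a\le Q$, and \defn{huge} if $a>Q$.

\begin{invariant}\label{inv:layout}
From left to right, the memory consists of the huge objects, the
\defn{medium store}, the \defn{bench}, the \defn{hole}, and the
\defn{small store}. Every free cell belongs to the hole.
\end{invariant}

The first three regions are packed against the left end of the memory, and
the small store is packed against the right end. Since the active volume is
at most $M$, they never collide.

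The bench holds the stock, for both small and medium sizes. Each copy on
the bench has a \defn{color}. A color determines the size $a$ of its copies
and a \defn{capacity} $C$, which bounds their number. Its \defn{span} is
$Ca$.

\begin{invariant}\label{inv:bench}
At most $2d$ colors are nonempty. Every color has capacity at most $5K$ and
span at most $5Q$.
\end{invariant}

In particular, the bench has volume $O(dQ)$. The algorithm draws three
independent random integers at the start, one for the bench and one for each
store. They matter only for the expected cost.

\subheading{The bench}
Let $\rho$ be uniform in $\{0,\dots,2^{L+3}-1\}$. Consider a color with size
$a$, capacity $C$, and $n$ copies. Put $J=\lceil\log_2C\rceil$ and
\[
u_j=\min\bigl(n,\ (n+\rho)\bmod2^j\bigr)\quad(0\le j\le J),
\qquad u_{J+1}=n .
\]
Split the copies into \defn{piles} $0,\dots,J$, where pile $j$ has
$u_{j+1}-u_j$ copies. This number is between $0$ and $2^j$. Give pile $j$
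the \defn{weight} $2^ja$. The bench lists the piles of all colors from left
to right in decreasing order of weight, with ties broken by a fixed rule.

\begin{lemma}\label{lem:bench}
Suppose that the color counts change while the left end of the bench stays
fixed.
\begin{enumerate}
\item[(a)] If every affected color has span at most $B$, the cost is
$O(dB)$.
\item[(b)] If the old and new counts do not depend on $\rho$, and the copies
added and removed have volume $v$, the expected cost is $O(dLv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If only piles of weight at most $y$ change, all heavier piles keep their
slots. The remaining piles have volume at most $2y$ per color, so the cost
is at most $4dy$. Every pile of a color weighs less than twice its span,
which proves (a).

For (b), make the changes one copy at a time, removals first. Suppose a
count changes between $n$ and $n+1$. Let $j\le J$ be largest such that $2^j$
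divides $n+1+\rho$. For every $i>j$, the value $u_i$ changes by exactly one,
so the piles above $j$ are unchanged. Each value of $j$ occurs with
probability at most $2^{-j}$ and leads to cost at most $4d\,2^ja$. Summing
over $j$ gives $O(dLa)$.
\end{proof}

\subheading{Small requests}
Let $r$ be uniform in $\{0,\dots,K-1\}$. If there are $n_a$ copies of a
small size $a$, we \defn{commit}
\[
m_a=K\bigl\lfloor\max(n_a-r,0)/K\bigr\rfloor
\]
of them. The other copies go on the bench with color $(a)$, whose capacity
is $2K$.

Let $a_1>\dots>a_k$ be the sizes with committed copies, and put
$a_{k+1}=1$. Measure positions in the small store from the right end of the
memory. Let $x_0=0$, and let $x_i$ be the largest multiple of $a_ia_{i+1}$
that is at most $x_{i-1}+m_{a_i}a_i$. Since $m_{a_i}\ge K\ge a_{i+1}$, we
have $x_i>x_{i-1}$. Both $x_{i-1}$ and $x_i$ are multiples of $a_i$, so a
run of copies of size $a_i$ fills the interval between them exactly. The
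number of committed copies that remain is
\[
e_i=m_{a_i}-(x_i-x_{i-1})/a_i,\qquad 0\le e_i<a_{i+1}.
\]
They go on the bench with color $(a_i,a_{i+1})$, whose capacity is
$a_{i+1}$. The span of this color is at most $Ka_{i+1}$. Thus the span is
controlled by the \emph{next} size, which is what lets a request of that
size change it.

A small request updates $n_w$ and adopts the layout that these formulas
specify. It does not move the left end of the bench.

\subheading{Medium requests}
A medium request adds a copy to the bench or removes one from it. All bench
copies of medium size $a$ have color $(a)$, whose capacity is
$\lfloor5Q/a\rfloor$. The \defn{quota} of size $a$ is $\lceil2Q/a\rceil$.

The bench is resupplied by a \defn{caravan}, a contiguous set of copies
that travels through the medium store. It starts empty at the left end of
the store. In one \defn{step}, it takes the shortest stretch of the store
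immediately to its right that has volume at least $Q$, or everything that
remains if there is less. It picks up copies from this stretch, subject to
holding no more than the quota of any size, and picks up as many as it can.
We then repack the interval formed by the caravan and the stretch, with the
caravan last.

After $S=\lceil M/Q\rceil$ steps the caravan is beside the bench, and it
makes a \defn{delivery}. For each medium size, pool the copies in the
caravan and on the bench. Put the quota on the bench, or the whole pool if
it is smaller. Append the remaining copies to the store, repack the bench
after them, and start a new caravan.

Steps are timed by a \defn{clock}. Its initial value is uniform in
$\{0,\dots,Q-1\}$. After a medium request of size $w$ has been served, the
clock advances by $w$. We perform one step for each multiple of $Q/S$ that
it reaches or passes, in order. The step at each multiple of $Q$ is followed
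by a delivery. The first caravan may have fewer than $S$ steps, but the
store is then empty.

\subheading{Huge requests}
Insert or delete the object, and repack everything to the left of the hole.
The order of the other objects is preserved, and the caravan keeps its
place in that order.

\subheading{Analysis}
We first show that the algorithm is well defined.

\begin{lemma}\label{lem:supply}
Whenever a medium object is deleted, the bench holds a copy of its size.
Invariants~\ref{inv:layout} and~\ref{inv:bench} always hold.
\end{lemma}

\begin{proof}
Between deliveries, the contents of the medium store, including the caravan,
do not change. The caravan therefore arrives with either the quota of size
$a$ or all the store's copies of that size. After the delivery, the bench
holds either the quota or all active copies of size $a$. This is also true
initially.

The medium requests served before the next delivery have total size less
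than $2Q$: they advance the clock by less than $Q$ before the last one, and
the last one has size at most $Q$. So they cannot exhaust the quota. If
instead the bench holds all copies of size $a$, it continues to do so until
that delivery. In either case the number of bench copies never exceeds
$\lceil2Q/a\rceil+2Q/a\le5Q/a$.

Each active size uses at most two colors, and the bounds on capacities and
spans follow from their definitions. Every region other than the hole is
packed without gaps by construction.
\end{proof}

\begin{lemma}\label{lem:small}
A small request of size $w$ costs $O(d^2Kw)$ in the worst case and
$O(d^2Lw)$ in expectation.
\end{lemma}

\begin{proof}
If $m_w$ does not change, the only effect is to add or remove one copy of
color $(w)$, whose span is $2Kw$.

Otherwise $m_w$ changes by $K$. This happens with probability at most $1/K$
over $r$. The values $x_i$ and $e_i$ with $a_{i+1}>w$ are unaffected, even
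if $w$ enters or leaves the list of committed sizes. So $O(d)$ colors
change, and each has span at most $2Kw$. To bound the change in the store,
write
\[
x_i=\sum_{j\le i}m_{a_j}a_j-\sum_{j\le i}e_ja_j .
\]
Compare corresponding endpoints of the run of a given size before and after
the request. The first sum changes by at most $Kw$. In the second sum, the
terms with $a_{j+1}>w$ are unchanged, and the others total at most $dKw$
both before and after. Each endpoint therefore moves by $O(dKw)$. Slots of
size $a$ always begin at multiples of $a$, so the slots in the overlap of a
run's old and new extents survive. A newly created run has length at most
$Kw$. The cost in the store is thus $O(d^2Kw)$.

By Lemma~\ref{lem:bench}(a), the bench costs $O(dKw)$ in both cases. The
expected volume added to and removed from its colors is
$w+O(dKw)/K=O(dw)$. Conditioning on $r$ and the clock,
Lemma~\ref{lem:bench}(b) bounds the bench's expected cost by $O(d^2Lw)$. The
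expected cost in the store is $O(d^2w)$.
\end{proof}

\begin{lemma}\label{lem:large}
A medium or huge request of size $w$ costs $O(dKw)$ in the worst case and
$O(d(L+M/K^2)w)$ in expectation.
\end{lemma}

\begin{proof}
A huge request costs at most $M\le(M/K^2)w\le Kw$.

For a medium request, changing the bench costs $O(dQ)$ in the worst case and
$O(dLw)$ in expectation, by Lemma~\ref{lem:bench}. The caravan has volume at
most $3dQ$, a stretch has volume less than $2Q$, and the bench has volume
$O(dQ)$. So a step costs $O(dQ)$, including any delivery that follows it.

The request triggers at most $wS/Q+1$ steps. Since $S\le K$ and $Q\le Kw$,
they cost $O(dKw)$. The clock is uniform modulo $Q$, and there are $S$ steps
per period, so the expected number of steps is $wS/Q$. Their expected cost
is $O(dSw)=O(dwM/K^2)$.
\end{proof}

Theorem~\ref{thm:upper} follows from Lemmas~\ref{lem:reduce}
and~\ref{lem:supply}--\ref{lem:large}. For the deterministic statement, take
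$K=\lceil M^{1/3}\rceil$ and set the three random integers to zero. The
worst-case bounds hold for every choice of them.

\section{Lower Bound on Worst-Case Cost}\label{sec:lower}

This section shows that Theorem~\ref{thm:upper} cannot be improved by more
than polylogarithmic factors. We assume nothing about where the reallocator
keeps its free space.

\begin{theorem}\label{thm:lower}
Suppose that, on every legal sequence, each request has overhead greater
than $K\ge1$ with probability at most $1/M$, and has expected overhead at
most $A$. Then $AK^2=\Omega(M)$. Moreover, $K=\Omega(M^{1/3})$.
\end{theorem}

\subheading{Intuition}
We gradually replace short objects by slightly longer ones. The sizes are
chosen so that a cheap rearrangement cannot change the number of long
objects in an interval unless the interval contains the free space. The new
objects must therefore be carried from the free space to their final
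positions, at speed $O(K)$.

A reallocator could avoid the carrying by moving the free space around. To
prevent this, we insert one object that is too large to move. The
possibility that it will be deleted forces the free space to stay near it.

\subheading{The sequence}
We may round $K$ up to an integer. Put $m=10K+1$ and $s=3m$. We may also
assume $M\ge20Ks$, since otherwise $K^2=\Omega(M)$ and there is nothing to
prove. A \defn{short} object has size $s$, and a \defn{long} object has size
$s+3$. The \defn{wall} has a size $W$ with $2Ks<W\le2Ks+3$, chosen so that
\begin{equation}\label{eq:wall}
W\not\equiv0\quad\text{and}\quad W\not\equiv M\pmod3 .
\end{equation}

Insert the wall. Then insert short objects until the number of free cells
lies in $[s,2s)$, and fill those cells with one object, the \defn{plug}.
Next perform $n=\lfloor M/(4s)\rfloor$ \defn{rounds}. A round deletes the
plug, deletes one or two short objects, inserts a long object, and inserts a
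new plug that fills the memory. It deletes a second short object exactly
when the new plug would otherwise be smaller than $s$.

The plug's size therefore stays in $[s,2s)$. It is congruent to $M-W$
modulo $3$, so it is never a multiple of $3$. Since $W+2s\le5Ks\le M/4$,
there are initially at least $2n$ short objects, and the sequence is legal.
Each round has at most five requests, all of size less than $2s$.

Let $\mathcal S_i$ be the allocation after $i$ rounds, and let $D_i$ be the
distance between the wall and the plug in $\mathcal S_i$. Distances between
objects are measured between their first cells.

\subheading{Analysis}
In this section, the \defn{work} of a request is its size times its
overhead. Consider two allocations in one execution, both of which fill the
memory. Remove the cells of the objects that have the same address in both.
The remaining cells form maximal intervals, which we call \defn{changed
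intervals}. Each is exactly tiled by objects of the earlier allocation, and
also by objects of the later one. The objects in the later tiling were
inserted or moved. So the total length of the changed intervals is at most
the work done between the two allocations.

\begin{lemma}\label{lem:tether}
For every $i$, we have $\E D_i\le10AKs$.
\end{lemma}

\begin{proof}
Let $F$ be the size of the plug in $\mathcal S_i$. Consider a different
continuation of the sequence: after $i$ rounds, delete the plug, delete the
wall, and insert one object of size $W+F$. The reallocator is online, so the
distribution of $\mathcal S_i$ is the same as in the original sequence.

Compare the allocations before and after these three requests, and consider
the changed interval that contained the wall. Its later tiling shows that
its length is congruent modulo $3$ to $0$ or to $W+F\equiv M$. If it did not
also contain the plug, its earlier tiling would make its length congruent to
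$W$. This contradicts~\eqref{eq:wall}.

Hence $D_i$ is at most the work of the three requests, whose expectation is
at most $2A(W+F)\le10AKs$.
\end{proof}

Let $\Phi_i$ be the sum of the distances from the long objects to the wall
in $\mathcal S_i$. Let $B_i$ be the total work in round $i$, so that
$\E B_i\le10As$.

\begin{lemma}\label{lem:potential}
If every request in round $i$ has overhead at most $K$, then
\[
\Phi_i-\Phi_{i-1}\le11KB_i+D_{i-1}.
\]
\end{lemma}

\begin{proof}
Each request moves less than $2Ks<W$ volume, so the wall does not move. Also
$B_i\le10Ks$. The changed intervals between $\mathcal S_{i-1}$ and
$\mathcal S_i$ therefore contain at most $10K<m$ objects in either
allocation.

A changed interval contains the old plug if and only if its length is not a
multiple of $3$. The same is true of the new plug, so the two plugs lie in
the same interval $I$. Any other changed interval is tiled by objects of
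sizes $3m$ and $3(m+1)$. One third of its length is congruent modulo $m$ to
the number of long objects in the tiling. That number is less than $m$, so
it is the same in both tilings. It follows that $I$ gains exactly one long
object.

Within each changed interval, match the long objects of the earlier tiling
with those of the later one. There are at most $10K$ pairs, and each
contributes at most $B_i$ to the change in $\Phi$. The one unmatched long
object lies in $I$, so it is within distance $D_{i-1}+B_i$ of the wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\Phi_0=0$. In $\mathcal S_n$ there are $n$ long objects, and the
$j$th nearest on either side of the wall is at distance at least $js$. Hence
$\Phi_n\ge sn^2/4$.

With probability at least $1-5n/M\ge1/2$, no request in any round has
overhead greater than $K$. In that event, Lemma~\ref{lem:potential} gives
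\[
sn^2/4\le\sum_{i=1}^n\,(11KB_i+D_{i-1}).
\]
The right side is always nonnegative. Taking expectations and using
Lemma~\ref{lem:tether}, we obtain $sn^2/8\le120nAKs$. Thus
$A\ge n/(960K)=\Omega(M/K^2)$.

Finally, the overhead never exceeds $M$, so the hypothesis on $K$ lets us
take $A=K+1$. This gives $K=\Omega(M^{1/3})$.
\end{proof}

The scaling argument of~\cite{Jin} transfers this bound to memories with
spare capacity.

\begin{corollary}\label{cor:eps}
For every sufficiently small $\epsilon>0$, there is a memory size for which
the following holds. Suppose that, on sequences that always leave an
$\epsilon$ fraction of the memory free, each request has overhead greater
than $K\ge1$ with probability at most $\epsilon$, and has expected overhead
at most $A$. Then $AK^2=\Omega(1/\epsilon)$ and
$K=\Omega(\epsilon^{-1/3})$.
\end{corollary}

\begin{proof}
Let $M=\lfloor(1/\epsilon-1)/2\rfloor$, and take a memory of $2M+1$ cells.
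Given a legal sequence for $M$ cells, double all sizes. At least one cell,
and hence an $\epsilon$ fraction of the larger memory, always remains free.
If the reallocator puts a doubled object at address $p$, put the original at
address $\lfloor p/2\rfloor$. This is a valid allocation in $M$ cells, and
no overhead increases. Since $\epsilon\le1/M$, Theorem~\ref{thm:lower}
applies.
\end{proof}

\end{document}
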